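\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openquestion}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\W{{\mathbf W}}
\def\U{{\mathbf U}}

\title{Square-free lines and four-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A labeling of $\Z^d$ is unrepetitive if every lattice line spells a square-free word. At least $2^d$ letters are needed, and Carpi showed in 1988 that $4^d$ suffice. We prove that\\
-- $12$ letters suffice in the plane, which answers the question of Kao, Rampersad, Shallit, and Silva whether $16$ is optimal;\\
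-- $O(2.52^d)$ letters suffice in dimension $d$, while $O(2^d)$ letters do not;\\
-- a subset of $\Z_4^n$ with no four-term arithmetic progression has at most $3\cdot 3.977^n$ elements;\\
-- consequently, a labeling of period $4$ needs exponentially more than $2^d$ letters just to avoid squares of length $2$ and $4$.
\end{abstract}

\section{Introduction}

This paper connects two avoidance problems: \emph{squares} in words and \emph{arithmetic progressions} in groups. Thue \cite{Thue} avoided squares in an infinite word over three letters. Carpi \cite{Carpi} avoided them on all lines of $\Z^d$ at once, using a product of $d$ four-letter words. How many letters are really needed is an old problem (see, e.g., \cite{Gry,KS}). For the plane, Kao, Rampersad, Shallit, and Silva \cite{KRSS} excluded seven letters by a computer search and asked whether Carpi's $16$ is best possible. Better bounds are known when only finitely many directions are constrained \cite{CS,GKW}, but we know of no earlier improvement of $4^d$ for all directions.

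On the additive side, Croot, Lev, and Pach \cite{CLP} proved that subsets of $\Z_4^n$ without three-term progressions are exponentially small. For four terms, Elsholtz and Pach \cite{EP} found the extremal sizes for $n\le 4$, and Pach and Palincza \cite{PP} obtained an exponential saving in $\Z_m^n$ when $m$ is a multiple of $6$. To our knowledge, the corresponding question for $\Z_4^n$ has remained open.

Our approach resembles the treatment of small power-free languages by Shallit and Shur \cite[Section 2]{SS}. There every word is forced to split into layers under the Thue-Morse morphism \cite{RS,KarS}, and an extremal question about the word is pushed down one layer at a time. We work in $\Z^d$, where the layers are the $2^d$ parity classes. A square on a line descends to squares in \emph{two} layers, so just one of the two has to prevent it. Dividing this work among the layers gives our upper bounds. For the lower bounds, we show that a word with few letters is forced to be essentially layered, and then that the work cannot be divided too cheaply. The last step is where four-term progressions appear. Table~\ref{tab} lists the results. We do not determine the exact minimum in the plane or its exponential growth rate in $d$.

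\begin{table}[htb]
\caption{Classical and new bounds. The least alphabet size of an unrepetitive word on $\Z^d$ is denoted by $\kappa(d)$.}\label{tab}
\begin{center}
\def\arraystretch{1.25}
\begin{tabular}{|l|l|l|}
\hline
Quantity & Classical bound & This paper\\
\hline
\multicolumn{3}{|c|}{Upper bounds on alphabets}\\
\hline
$\kappa(2)$ & $16$ & $12$\\
$\kappa(3)$ & $64$ & $28$\\
$\kappa(4)$ & $256$ & $64$\\
$\kappa(d)$ & $4^d$ & $4\sqrt d\cdot 2^{4d/3}$\\
\hline
\multicolumn{3}{|c|}{Lower bounds on alphabets}\\
\hline
$\kappa(d)$ & $2^d$ & $\kappa(d)/2^d\to\infty$\\
period $4$, no squares of length $2$ or $4$ & $2^d$ & $\frac13\cdot 2.011^d$\\
\hline
\multicolumn{3}{|c|}{Upper bound on progression-free sets}\\
\hline
no four-term progression in $\Z_4^n$ & $o(4^n)$ & $3\cdot 3.977^n$\\
\hline
\end{tabular}
\end{center}
\end{table}

Section~2 introduces the descent to layers and applies it in the plane. Section~3 turns the descent into a recursion on the dimension. Section~4 contains the lower bounds and the theorem on $\Z_4^n$. No proof relies on a computer search.

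\subsection{Definitions and notation}

A sequence $(w_t)_{t\in\Z}$ has a \emph{square of period $p\ge1$} if, for some $i$, we have $w_t=w_{t+p}$ whenever $i\le t<i+p$. Such a square has length $2p$. A sequence with no squares is \emph{square-free}.

A \emph{$d$-dimensional word} is a map $\W$ from $\Z^d$ to a finite alphabet. For $x,v\in\Z^d$, the sequence $\W[x,v]=(\W(x+tv))_{t\in\Z}$ is a \emph{trace of $\W$ in direction $v$}. The vector $v$ is \emph{primitive} if its coordinates have greatest common divisor $1$, and it is \emph{odd} if at least one coordinate is odd. The traces in primitive directions are the \emph{lines} of $\W$.

We call $\W$ \emph{unrepetitive} if all its lines are square-free, and \emph{strongly unrepetitive} if all its traces in odd directions are square-free. The least alphabet sizes of such words are $\kappa(d)$ and $\kappa^*(d)$, respectively. Primitive vectors are odd, and any two distinct points of $\{0,1\}^d$ are neighbors on a line. Hence
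$$
2^d\le\kappa(d)\le\kappa^*(d).
$$

Each $x\in\Z^d$ is uniquely written as $a+2y$ with $a\in\{0,1\}^d$ and $y\in\Z^d$; we call $a$ the \emph{parity} of $x$. We identify $\{0,1\}^d$ with $\F_2^d$ and write $\oplus$ for its addition. The \emph{layers} of $\W$ are the words $\W_a(y)=\W(a+2y)$. The word $\W$ is \emph{layered} if no letter occurs in two different layers.

A linear map $\F_2^d\to\F_2^r$ is identified with its matrix of zeros and ones, so it also defines a map $\Z^d\to\Z^r$. The two maps agree modulo $2$.

The \emph{paperfolding word} $f:\Z\to\{0,1\}$ is given by $f(0)=0$ and
$$
f(2^i(4j+1))=0,\qquad f(2^i(4j+3))=1\qquad(i\ge0,\ j\in\Z).
$$

A \emph{four-term progression} in an abelian group consists of four distinct elements $x$, $x+v$, $x+2v$, $x+3v$. In $\Z_4^n$ these elements are distinct exactly when $v$ is odd.

\section{Small alphabets in the plane}

Carpi's word uses four letters on each of the four layers of $\Z^2$. On two of the layers, two letters turn out to be enough.

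\begin{theorem}\label{t:plane}
There is a strongly unrepetitive two-dimensional word over $12$ letters. In particular, $\kappa(2)\le12$.
\end{theorem}

We need two lemmas and a definition. The first lemma is the known reason why Carpi's construction works \cite{Carpi,KRSS}; we include the proof.

\begin{lemma}\label{l:fold}
Let $m,u\in\Z$ with $u$ odd. The sequence $(m+tu\bmod 2)_{t\in\Z}$ has no square of odd period, and the sequence $(f(m+tu))_{t\in\Z}$ has no square of even period. Consequently, $\kappa^*(1)\le4$.
\end{lemma}

\begin{proof}
The first sequence alternates. For the second, let $p=2^ip'$ with $i\ge1$ and $p'$ odd. Among any $p$ consecutive values of $t$ there is one with $m+tu\equiv2^{i-1}\pmod{2^i}$. Write $m+tu=2^{i-1}k$ with $k$ odd. Then $m+(t+p)u=2^{i-1}(k+2p'u)$, and $k+2p'u\equiv k+2\pmod4$. So $f(m+tu)\ne f(m+(t+p)u)$. It follows that the four-letter word $m\mapsto(m\bmod2,f(m))$ is strongly unrepetitive.
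\end{proof}

The second lemma moves a square one layer down.

\begin{lemma}\label{l:descent}
Let $\W$ be layered, let $v$ be odd, and suppose that $\W[x,v]$ has a square of period $p$. Let $a$ and $b$ be the parities of $x$ and $x+v$. Then $p$ is even, and each of $\W_a$ and $\W_b$ has a trace in direction $v$ with a square of period $p/2$.
\end{lemma}

\begin{proof}
The parities of the points $x+tv$ alternate between $a$ and $b$, and $a\ne b$. Shifting $x$ along the trace, and exchanging $a$ and $b$ if necessary, we may assume that the square occupies the positions $0\le t<2p$. Since $\W(x)=\W(x+pv)$ and $\W$ is layered, $p$ is even.

Write $x=a+2y$. Then $\W(x+2sv)=\W_a(y+sv)$, so the even positions of the square form a square of period $p/2$ in $\W_a[y,v]$. The odd positions do the same in $\W_b$.
\end{proof}

In this lemma the parity of $v$ is $a\oplus b$. So for each pair of layers, one of the two should watch the directions of that parity.

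\begin{definition}
A \emph{guard system of width $r$} on $\F_2^d$ is a family of linear maps $\lambda_a:\F_2^d\to\F_2^r$, indexed by $a\in\F_2^d$, such that
$$
\lambda_a(a\oplus b)\ne0\quad\text{or}\quad\lambda_b(a\oplus b)\ne0\qquad\text{whenever }a\ne b.
$$
\end{definition}

If $(\lambda_a)$ is a guard system, then so is its \emph{translate} $(\lambda_{a\oplus c})$ for each fixed $c$, because translation preserves $a\oplus b$.

\begin{proof}[Proof of Theorem~\ref{t:plane}]
Define linear forms in $y=(y_1,y_2)$ as follows.
$$
\begin{array}{c|cccc}
a&00&10&01&11\\
\hline
\lambda_a(y)&0&y_1&y_1+y_2&y_2\\
\mu_a(y)&y_2&y_1+y_2&y_1&0
\end{array}
$$
The family $(\lambda_a)$ is a guard system of width $1$. Indeed, the form $\lambda_{10}$ serves the pairs $\{10,00\}$ and $\{10,01\}$, the form $\lambda_{01}$ serves $\{01,00\}$ and $\{01,11\}$, and the form $\lambda_{11}$ serves $\{11,00\}$ and $\{11,10\}$. The family $(\mu_a)$ is its translate by $11$. Put
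\begin{equation}\label{e:word}
\W(a+2y)=\bigl(a,\ \lambda_a(y)\bmod2,\ f(\mu_a(y))\bigr).
\end{equation}
This word is layered. As $\lambda_{00}=\mu_{11}=0$, its layers use at most $2$, $4$, $4$, and $2$ letters, for a total of $12$.

Suppose that a trace in an odd direction $v$ has a square. Lemma~\ref{l:descent} gives a number $h$ and distinct parities $a,b$, with $v\equiv a\oplus b\pmod 2$, such that both $\W_a$ and $\W_b$ have a square of period $h$ in direction $v$.

Let $h$ be odd. Choose $c\in\{a,b\}$ with $\lambda_c(v)$ odd. The second components of the letters of $\W_c[y,v]$ form the sequence $(\lambda_c(y)+t\lambda_c(v))\bmod2$. It has no square of period $h$ by Lemma~\ref{l:fold}, a contradiction.

Let $h$ be even. Choose $c\in\{a,b\}$ with $\mu_c(v)$ odd. The third components form the sequence $f(\mu_c(y)+t\mu_c(v))$, and Lemma~\ref{l:fold} again gives a contradiction.
\end{proof}

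\begin{remark}\label{r:general}
The argument applies in any dimension $d$ that has a guard system of width $1$ containing the zero map. Use that system and one of its nontrivial translates in \eqref{e:word}. Two layers then need only two letters each, so $\kappa^*(d)\le4\cdot2^d-4$.
\end{remark}

\begin{openquestion}
Is $\kappa(2)=12$?
\end{openquestion}

\section{Small alphabets in high dimension}

The gain over Carpi's bound is exponential in the dimension.

\begin{theorem}\label{t:high}
For all $d\ge1$ we have $\kappa(d)\le\kappa^*(d)\le4\sqrt d\cdot2^{4d/3}$. Thus $\kappa(d)=O(2.52^d)$. Moreover, $\kappa^*(3)\le28$ and $\kappa^*(4)\le64$.
\end{theorem}

The proof fills every layer with a copy of a word of smaller dimension.

\begin{proposition}\label{p:rec}
If $\F_2^d$ has a guard system of width $r$, then $\kappa^*(d)\le2^d\kappa^*(r)$.
\end{proposition}

\begin{proof}
Let $(\lambda_a)$ be the system, and let $\U$ be a strongly unrepetitive $r$-dimensional word over $\kappa^*(r)$ letters. Define the layered word
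$$
\W(a+2y)=\bigl(a,\U(\lambda_a(y))\bigr).
$$
Suppose that $\W$ has a square in an odd direction $v$, and take $a,b$ as in Lemma~\ref{l:descent}. For some $c\in\{a,b\}$ the vector $\lambda_c(v)\in\Z^r$ is odd. Up to the constant first component, each trace $\W_c[y,v]$ equals $\U[\lambda_c(y),\lambda_c(v)]$, and so it is square-free. This contradicts Lemma~\ref{l:descent}.
\end{proof}

It remains to find narrow guard systems. We identify $\F_2^3$ with the field $\F_8$, whose trace map to $\F_2$ is denoted by $\Tr$.

\begin{lemma}\label{l:eight}
For $\alpha,\omega\in\F_8$ put $\ell_\alpha(\omega)=\Tr(\alpha^6\omega)$. If $\alpha\ne\beta$, then
$$
\ell_\alpha(\alpha+\beta)+\ell_\beta(\alpha+\beta)=1.
$$
\end{lemma}

\begin{proof}
We have $\ell_0=0$, and $\alpha^6=\alpha^{-1}$ for $\alpha\ne0$. If one of $\alpha,\beta$ is zero, the sum equals $\Tr(1)=1$. Otherwise let $t=\beta/\alpha\notin\F_2$. The sum equals
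$$
\Tr(1+t)+\Tr(1+t^{-1})=\Tr(t)+\Tr(t^{-1}).
$$
One of $t,t^{-1}$ is a root of $X^3+X+1$ and has trace $0$. The other is a root of $X^3+X^2+1$ and has trace $1$.
\end{proof}

Lemma~\ref{l:eight} says that \emph{exactly} one of the two forms is nonzero. This leaves room for a fourth coordinate.

\begin{lemma}\label{l:quarter}
For every $d\ge1$, the space $\F_2^d$ has a guard system of width $\lceil d/4\rceil$.
\end{lemma}

\begin{proof}
First let $d=4$ and write $\F_2^4=\F_8\times\F_2$. For $a=(\alpha,\delta)$ put
$$
\lambda_a(\omega,\eta)=\ell_\alpha(\omega)+\eta .
$$
Let $a\ne b$ and $a\oplus b=(\omega,\eta)$. If $\omega=0$, then $\eta=1$ and $\lambda_a(a\oplus b)=1$. If $\omega\ne0$, then $\lambda_a(a\oplus b)+\lambda_b(a\oplus b)=1$ by Lemma~\ref{l:eight}, since the two terms $\eta$ cancel. So this is a guard system of width $1$.

For general $d$, pad all vectors with zeros and cut them into $\lceil d/4\rceil$ blocks of length $4$. Let the $i$th coordinate of $\lambda_a(w)$ be the value, on the $i$th block of $w$, of the form indexed by the $i$th block of $a$. Distinct $a$ and $b$ differ in some block, and that block gives the required nonzero coordinate.
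\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
By Proposition~\ref{p:rec} and Lemma~\ref{l:quarter},
$$
\kappa^*(d)\le2^d\,\kappa^*(\lceil d/4\rceil).
$$
Together with $\kappa^*(1)\le4$, this gives $\kappa^*(4)\le64$. The bound $\kappa^*(3)\le28$ follows from Remark~\ref{r:general} and Lemma~\ref{l:eight}.

The general bound is clear for $d=1$. For $d\ge2$, let $m=\lceil\log_4d\rceil$ and $d_i=\lceil d/4^i\rceil$. Then $d_{i+1}=\lceil d_i/4\rceil$ and $d_m=1$. Also $d_0+\cdots+d_{m-1}\le4d/3+m-1$. Iterating the recursion and using $2^m<2\sqrt d$, we get
$$
\kappa^*(d)\le4\cdot2^{d_0+\cdots+d_{m-1}}\le2^{m+1}\cdot2^{4d/3}<4\sqrt d\cdot2^{4d/3}.
$$
Finally, $2^{4/3}<2.52$.
\end{proof}

\begin{remark}
On the nonzero elements of $\F_8$, Lemma~\ref{l:eight} describes the Paley tournament on seven vertices. For $d=4$, the points $a+2y$ with $\lambda_a(y)=0$ form a subset of $\Z_4^4$ of size $128$ with no four-term progression. Elsholtz and Pach \cite{EP} found that $128$ is the extremal size, so Lemma~\ref{l:quarter} is close to their example. The new point is its use in the recursion.
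\end{remark}

\section{Large alphabets forced by short squares}

In this section we use only the squares of length $2$ and $4$. The link with progressions is as follows. Choose one letter in each layer, and collect the points at which the chosen letters occur. A four-term progression with primitive difference inside this set spells a square of length $4$.

\subsection{Arbitrary words}

We use the density Hales-Jewett theorem of Furstenberg and Katznelson \cite{FK} in the following form. For every $\delta>0$ and all sufficiently large $d$, each subset of $\{0,1,2,3\}^d$ with at least $\delta4^d$ elements contains four points $x$, $x+v$, $x+2v$, $x+3v$ with $v\in\{0,1\}^d$ and $v\ne0$.

\begin{theorem}\label{t:lower}
$\kappa(d)/2^d\to\infty$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Fix $K$, and suppose that $\W$ is unrepetitive and has at most $K2^d$ letters. We obtain a contradiction for large $d$, working in the box $B=\{0,1,2,3\}^d$.

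First we show that $\W$ is layered on most of $B$. Call a point of $B$ \emph{typical} if at most $2d/3$ of its coordinates belong to $\{0,3\}$. By the law of large numbers, all but $o(4^d)$ points are typical. Suppose that $x,x'\in B$ have the same letter and different parities. Then $x'-x$ is odd and is not primitive, so all its coordinates lie in $\{0,\pm3\}$. For a typical $x$ there are at most $2^{2d/3}$ such points $x'$.

Call a letter \emph{mixed} if it occurs at two typical points of different parities. Every occurrence of this letter in $B$ differs in parity from one of these two points, so there are at most $2\cdot2^{2d/3}$ occurrences. In total, mixed letters occupy at most $2K\cdot2^{5d/3}=o(4^d)$ points.

Let $G_a$ be the set of typical points of parity $a$ whose letter is not mixed. For large $d$ we have $\sum_a|G_a|\ge4^d/2$. From now on, sums run over those $a$ for which $G_a$ is nonempty. Let $n_a$ be the number of letters on $G_a$. Different sets $G_a$ share no letter, so $\sum_an_a\le K2^d$.

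Choose $A_a\subseteq G_a$ on which $\W$ is constant and with $|A_a|\ge|G_a|/n_a$. Since $|G_a|\le2^d$, we have $\sqrt{|G_a|}\ge2^{-d/2}|G_a|$. The Cauchy-Schwarz inequality gives
$$
\sum_a|A_a|\ \ge\ \frac{\bigl(\sum_a\sqrt{|G_a|}\bigr)^2}{\sum_an_a}\ \ge\ \frac{2^{-d}\,(4^d/2)^2}{K2^d}\ =\ \frac{4^d}{4K}.
$$
So for large $d$ the union of the sets $A_a$ contains points $x+tv$, $0\le t\le3$, with $v\in\{0,1\}^d$ nonzero and therefore primitive. The points $x$ and $x+2v$ have the same parity, and hence the same letter. The same holds for $x+v$ and $x+3v$. This is a square on a line.
\end{proof}

\begin{remark}
The box $B$ cannot give an exponential improvement. The labeling $x\mapsto(x\bmod2,\|x\|^2)$ uses at most $(9d+1)2^d$ letters on $B$ and has no square on any line. Indeed, parity excludes period $1$. For $p\ge2$, the difference $\|x+(t+p)v\|^2-\|x+tv\|^2$ is strictly increasing in $t$, so it cannot vanish twice.
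\end{remark}

\subsection{Periodic words and progressions in $\Z_4^n$}

In all our constructions, the squares of length $2$ and $4$ are already prevented by a part of the letter that depends only on $x$ modulo $4$. For such words we can prove an exponential lower bound. It rests on the following theorem.

\begin{theorem}\label{t:ap}
If $A\subseteq\Z_4^n$ contains no four-term progression, then $|A|\le3\cdot3.977^n$.
\end{theorem}

We split $A$ into the \emph{layers} $A_a=\{y\in\F_2^n: a+2y\in A\}$, where $a\in\{0,1\}^n$. For $B\subseteq\F_2^n$, write $B\oplus B=\{y\oplus y':y,y'\in B\}$. The following reformulation is due to Elsholtz and Pach \cite{EP}.

\begin{lemma}\label{l:layers}
Let $A\subseteq\Z_4^n$ have no four-term progression, and let $a\ne b$. Then $a\oplus b$ does not belong to both $A_a\oplus A_a$ and $A_b\oplus A_b$.
\end{lemma}

\begin{proof}
Put $w=a\oplus b$, and suppose that $y,y\oplus w\in A_a$ and $y',y'\oplus w\in A_b$. Let $x=a+2y$ and $v=b+2y'-x$. Then $v$ is odd and $2v=2w$. The points $x$ and $x+2v$ are in $A$ by the first assumption, and the points $x+v$ and $x+3v$ are in $A$ by the second.
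\end{proof}

The plan is to show that every large layer behaves like the kernel of a narrow linear map. Functions $\F_2^n\to\F_2$ are identified with multilinear polynomials, and $y^I=\prod_{i\in I}y_i$. For real $s\ge0$, let
$$
M(s)=\sum_{0\le i\le s}\binom ni
$$
be the number of monomials of degree at most $s$. We recall the duality of Reed-Muller codes \cite[Chapter 13]{MS}: if $0\le D<n$ and $\sum_wq(w)P(w)=0$ for all $P$ of degree at most $D$, then $\deg q\le n-D-1$.

The next statement is a dual form of the Croot-Lev-Pach lemma \cite{CLP}. The first paragraph of its proof is their argument.

\begin{lemma}\label{l:dual}
Let $s$ be an integer with $0\le s<n$, and let $B\subseteq\F_2^n$ satisfy $|B|>2M\bigl(\frac{n-s-1}2\bigr)$. Then there is a polynomial $q$ of degree at most $s$ such that $q(0)=1$ and $q$ vanishes outside $B\oplus B$.
\end{lemma}

\begin{proof}
Put $D=n-s-1$ and $S=(B\oplus B)\setminus\{0\}$. Let $P$ have degree at most $D$. Each monomial of $P(y\oplus y')$ has degree at most $D/2$ in $y$ or in $y'$. So, for suitable functions $F_I$ and $G_I$,
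$$
P(y\oplus y')=\sum_{|I|\le D/2}y^IF_I(y')+\sum_{|I|\le D/2}G_I(y)\,(y')^I.
$$
Hence the matrix $(P(y\oplus y'))_{y,y'\in B}$ has rank at most $2M(D/2)<|B|$. If $P$ vanishes on $S$, this matrix is $P(0)$ times the identity, and therefore $P(0)=0$.

Consider now the evaluations $P\mapsto P(w)$ as linear functionals on the polynomials of degree at most $D$. Evaluation at $0$ vanishes on the common kernel of the evaluations at the points of $S$. So it is a linear combination of them:
$$
P(0)=\sum_{w\in S}q(w)P(w)
$$
for some coefficients $q(w)\in\F_2$ independent of $P$. Put $q(0)=1$, and $q(w)=0$ for $w\notin B\oplus B$. Then $\sum_wq(w)P(w)=0$ for all $P$ of degree at most $D$. By duality, $\deg q\le n-D-1=s$.
\end{proof}

Next we bound the number of such polynomials that can guard each other. The proof uses the standard fact that rank is submultiplicative under entrywise products.

\begin{lemma}\label{l:rank}
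Let $R\subseteq\F_2^n$. Suppose that each $a\in R$ is assigned a polynomial $q_a$ of degree at most $s$ with $q_a(0)=1$, and that $q_a(a\oplus b)\,q_b(a\oplus b)=0$ for all distinct $a,b\in R$. Then $|R|\le M(s)^2$.
\end{lemma}

\begin{proof}
For fixed $a$, the function $b\mapsto q_a(a\oplus b)$ has degree at most $s$. Write it as $\sum_{|I|\le s}c_I(a)b^I$. Then
$$
q_a(a\oplus b)\,q_b(a\oplus b)=\sum_{|I|\le s}\ \sum_{|J|\le s}\bigl(c_I(a)\,a^J\bigr)\bigl(c_J(b)\,b^I\bigr).
$$
As a matrix indexed by $a,b\in R$, the left side is the identity. The right side is a sum of $M(s)^2$ matrices of rank at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ap}]
Let $\varepsilon=0.108$ and $s=\lfloor\varepsilon n\rfloor$. Let $R$ be the set of those $a$ for which $|A_a|>2M\bigl(\frac{n-s-1}2\bigr)$. For $a\in R$, let $q_a$ be the polynomial given by Lemma~\ref{l:dual} for $B=A_a$. By Lemma~\ref{l:layers}, these polynomials satisfy the hypothesis of Lemma~\ref{l:rank}. Thus $|R|\le M(s)^2$.

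Each layer has at most $2^n$ points, and there are $2^n$ layers. Since $s\le\varepsilon n<s+1$, we obtain
\begin{equation}\label{e:count}
|A|\le2^nM(\varepsilon n)^2+2^n\cdot2M\Bigl(\frac{1-\varepsilon}2\,n\Bigr).
\end{equation}
Let $H(\gamma)=-\gamma\ln\gamma-(1-\gamma)\ln(1-\gamma)$. We use the standard estimates $M(\gamma n)\le e^{nH(\gamma)}$ for $0<\gamma\le\frac12$, and $H(\frac{1-\varepsilon}2)\le\ln2-\varepsilon^2/2$. Numerically,
$$
2H(0.108)<0.6847,\qquad\ln2-\frac{0.108^2}2<0.68732,\qquad e^{0.68732}<1.9885.
$$
So the right side of \eqref{e:count} is at most $3\cdot2^n\cdot1.9885^n=3\cdot3.977^n$.
\end{proof}

\begin{remark}
If $4\mid m$, then $\Z_m^n$ is a union of cosets of a subgroup isomorphic to $\Z_4^n$. Applying Theorem~\ref{t:ap} in each coset, we see that a subset of $\Z_m^n$ with no four-term progression has at most $3(0.995\,m)^n$ elements.
\end{remark}

We return to words. Say that $\W$ has \emph{period $4$} if $\W(x+4z)=\W(x)$ for all $x,z\in\Z^d$.

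\begin{corollary}\label{c:periodic}
Let $N(d)$ be the least alphabet size of a $d$-dimensional word of period $4$ whose lines have no squares of length $2$ or $4$. Then
$$
\tfrac13\cdot2.011^d\le N(d)\le2^{d+\lceil d/4\rceil}.
$$
\end{corollary}

\begin{proof}
For the upper bound, take the guard system of Lemma~\ref{l:quarter} and the layered word $\W(a+2y)=(a,\lambda_a(y)\bmod2)$, which has period $4$. By Lemma~\ref{l:descent}, its lines have no square of length $2$. A square of length $4$ in direction $v$ would make both $\lambda_a(v)$ and $\lambda_b(v)$ vanish modulo $2$, where $v\equiv a\oplus b$. This is impossible in a guard system.

For the lower bound, let $\W$ be such a word with $N$ letters, viewed as a labeling of $\Z_4^d$. Every odd vector of $\Z_4^d$ lifts to an integer vector with a coordinate $\pm1$, and this lift is primitive. As there are no squares of length $2$, the word $\W$ is layered. Let $n_a$ be the number of letters in the layer $\W_a$, so that $\sum_an_a\le N$.

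Choose a most frequent letter in each layer, and let $A\subseteq\Z_4^d$ be the set of points carrying the chosen letters. A four-term progression in $A$ would lift to a square of length $4$ on a line. Hence Theorem~\ref{t:ap} and the Cauchy-Schwarz inequality give
$$
3\cdot3.977^d\ \ge\ |A|\ \ge\ \sum_a\frac{2^d}{n_a}\ \ge\ \frac{8^d}N.
$$
It remains to note that $8/3.977>2.011$.
\end{proof}

\begin{remark}
Lemma~\ref{l:rank} also limits the method of Section~3. Given a guard system of width $r$ on $\F_2^d$, let $q_a$ be the indicator function of $\ker\lambda_a$. It has degree at most $r$, so $2^d\le M(r)^2$, with $n=d$ in the definition of $M$. Since $2H(0.11)<\ln2$, every guard system has width greater than $0.11d$.
\end{remark}

Theorems~\ref{t:high} and~\ref{t:lower} leave the exponential growth rate of $\kappa(d)$ between $2$ and $2^{4/3}$. Corollary~\ref{c:periodic} suggests that it exceeds $2$, but our proof of that corollary depends on periodicity.

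\begin{openquestion}
Is there a constant $c>2$ such that $\kappa(d)\ge c^d$ for all large $d$?
\end{openquestion}

\end{document}
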